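\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\Qn}{Q^n}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\width}{width}

\title{Hyperplane covers with linear excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of hyperplanes that miss the origin and cover each remaining vertex of $\{0,1\}^n$ at least $k$ times. For large $n$, the polynomial method gives $f(n,k) \ge n+2k-3$, whereas Clifton and Huang conjectured that $f(n,k) = n+\binom{k}{2}$.

In this paper we determine the order of the excess $f(n,k)-n$, showing that it is linear in $k$ as soon as $n \ge k^{1+\varepsilon}$. This range is nearly best possible, since the excess has order at least $k\log k$ when $n=k$. We also obtain linear excess for high-dimensional grids $S^n$ over every field of characteristic other than two. As a consequence, for odd $q$ and large $n$, the smallest $k$-fold blocking set in $\mathrm{AG}(n,q)$ has $(q-1)n+\Theta_q(k)$ points. Our covers are built from fault-tolerant circuits that monitor their own gates.
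\end{abstract}

\section{Introduction}
\label{sec:intro}

The $n$ hyperplanes $x_i=1$ cover every vertex of the hypercube $\Qn=\{0,1\}^n$ apart from the origin, and Alon and F\"uredi~\cite{AF93} proved that no smaller family does so. The corresponding theorem for $\F_q^n$, where $(q-1)n$ hyperplanes are required, is due to Jamison~\cite{Jam77} and to Brouwer and Schrijver~\cite{BS78}, and it determines the size of the smallest affine blocking set. These are among the founding results of the polynomial method: one multiplies the equations of the hyperplanes and bounds the degree of the product. Such an argument forgets that the polynomial splits into linear factors, and we would like to know how much is lost in this way. An account of the development of the subject can be found in~\cite{BBDM23}.

\subsection{Covering with multiplicities}

Following Clifton and Huang~\cite{CH20}, we call a multiset of real hyperplanes an \emph{almost $k$-cover} of $\Qn$ if none of them contains the origin and every other vertex lies on at least $k$ of them. We write $f(n,k)$ for the smallest size of such a cover, and refer to $f(n,k)-n$ as the \emph{excess}.

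Clifton and Huang solved the fractional version of this problem, obtaining
\begin{equation}\label{eq:LP}
f(n,k)\ge H_nk, \qquad\text{where } H_n=1+\tfrac12+\dots+\tfrac1n.
\end{equation}
This is asymptotically tight for fixed $n$ and growing $k$. Das, Djaljapayan, Lin and Yu~\cite{DDLY23} proved stability for the inequality behind~\eqref{eq:LP}, and used it to obtain exact values and sharper lower bounds in that regime.

Much less is known in high dimensions. Taking the planes $x_i=1$, together with $k-t$ copies of $\sum_i x_i=t$ for each $1\le t<k$, shows that $f(n,k)\le n+\binom k2$. Clifton and Huang conjectured that equality holds whenever $n$ is large in terms of $k$. They proved this for $k\le3$, and Alon (see~\cite{CH20}) proved it for covers that contain all the planes $x_i=1$. The best general lower bound is that of Sauermann and Wigderson~\cite{SW22}, who showed that
\begin{equation}\label{eq:SW}
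f(n,k)\ge n+2k-3 \qquad\text{for $k\ge2$ and $n\ge 2k-3$,}
\end{equation}
and that this is the exact answer to the corresponding problem for polynomials.

There is a similar gap for other grids. Given a field $\F$ and a finite set $S\subseteq\F$ containing $0$, define $f_S(n,k)$ as above, with $S^n\subseteq\F^n$ in place of $\Qn$. Ball and Serra~\cite{BS09}, extending a theorem of Bruen~\cite{Bru92} for $S=\F_q$, proved that
\begin{equation}\label{eq:BS}
f_S(n,k)\ge(|S|-1)(n+k-1).
\end{equation}
For $S=\{0,1,\dots,m\}\subseteq\mathbb R$, $k \ge 3$ and large $n$, Huang, Wang and Wang~\cite{HWW26} recently showed that $f_S(n,k)-mn$ lies between $(m+1)(k-1)-1$ and $m\binom k2$.

\subsection{Our results}

We show that the polynomial method gives the correct order of the excess.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $k\ge1$ and $n\ge k^{1+\varepsilon}$,
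\[ f(n,k)\le n+Ck. \]
\end{thm}

Together with~\eqref{eq:SW}, this gives $f(n,k)=n+\Theta(k)$ for $k\ge2$ and $n\ge k^2$, with absolute constants. In particular, the Clifton--Huang conjecture fails for all large $k$. By~\eqref{eq:LP}, an excess of $O(k)$ is impossible when $k\le n\le\frac12k\ln k$, so the range of $n$ is close to optimal. Comparing the two regimes also shows that the excess must fall as the dimension grows, and hence that many dimensions come for free.

\begin{cor}\label{cor:free}
There are at least $k\ln k-O(k)$ values of $n$ for which $f(n+1,k)=f(n,k)$.
\end{cor}

\begin{proof}
Restricting a cover to a facet gives $f(n+1,k)\ge f(n,k)$, so the excess drops by at most one in each step. It is at least $(H_k-1)k$ when $n=k$, and is $O(k)$ when $n=k^2$.
\end{proof}

Our construction is not special to the cube or to the real numbers, and it shows that~\eqref{eq:BS} also has the right order of dependence on $k$.

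\begin{thm}\label{thm:grids}
Let $\F$ be a field of characteristic other than $2$, and let $S\subseteq\F$ be a finite set with $0\in S$ and $|S|\ge2$. There is a constant $C$, depending only on $|S|$, such that for all $k\ge1$ and $n\ge k^{50}$,
\[ f_S(n,k)\le(|S|-1)n+Ck. \]
\end{thm}

The assumption on the characteristic cannot be removed. Bishnoi, Boyadzhiyska, Das and M\'esz\'aros~\cite{BBDM23} showed that almost $k$-covers of $\F_2^n$ are equivalent to binary linear codes of minimum distance at least $k$, so that their excess grows like $\log n$ for every fixed $k\ge3$.

Recall that a \emph{$k$-fold blocking set} in $\mathrm{AG}(n,q)$ is a set that meets every affine hyperplane in at least $k$ points. Bruen~\cite{Bru92} proved that such a set has size at least $(q-1)(n+k-1)+1$.

\begin{cor}\label{cor:blocking}
Let $q$ be an odd prime power. If $n$ is sufficiently large in terms of $q$ and $k$, then the smallest $k$-fold blocking set in $\mathrm{AG}(n,q)$ has $(q-1)n+\Theta_q(k)$ points.
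\end{cor}

Let us outline the construction for the cube. We give each variable $y$ one hyperplane $y+L=1$, and read it as an instruction to set $y$ equal to the linear form $L$. A vertex covered fewer than $k$ times is then a computation in which fewer than $k$ instructions are disobeyed. We arrange that any such computation, unless it is identically zero, switches on at least $k$ out of $O(k)$ designated variables. The only further hyperplanes we need are $y=1$ for these variables. The circuit that does the switching tolerates a number of faults proportional to the strength of its input signal. We therefore feed its faults back into its own input, in such a way that each fault strengthens the signal by more than it can weaken it.

Restoring a signal with unreliable gates is an idea of von Neumann~\cite{vN56}, and our use of expanders on geometrically shrinking and growing layers is modelled on the concentrators and superconcentrators of Pinsker~\cite{Pin73} and Pippenger~\cite{Pip77} and on the codes of Spielman~\cite{Spi96}. The additional difficulty here is that an instruction imposes no constraint at all when $L\notin\{0,1\}$.

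\paragraph{Organisation}

Section~\ref{sec:gates} introduces our circuits and shows how they can detect a faulty gate. In Section~\ref{sec:amplify} we build a circuit that amplifies a sparse signal, and in Section~\ref{sec:paths} we describe how signals are delivered to it. We assemble the cover in Section~\ref{sec:covers}, proving Theorems~\ref{thm:main} and~\ref{thm:grids} and Corollary~\ref{cor:blocking}, and we close with some open problems in Section~\ref{sec:discussion}.

\section{Gates, faults, and flags}\label{sec:gates}

Throughout, $\F$ is a field of characteristic other than $2$, and linear forms have no constant term. Until Section~\ref{sec:covers}, all variables take values in $\{0,1\}\subseteq\F$. The \emph{weight} $|z|$ of a vector $z$ is the number of its entries that equal $1$.

\begin{defn}
A \emph{gate} is a variable $y$ together with a linear form $L$, called its \emph{rule}; we write $y\leftarrow L$. In a given assignment, the gate is \emph{faulty} (or is a \emph{fault}) if $y+L=1$, and is \emph{sound} otherwise.

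A \emph{circuit} consists of some input variables and a sequence of gates, the rule of each gate involving only inputs and earlier gates. Its \emph{size} is the number of gates. It has \emph{degree} at most $B$ if each rule involves at most $B$ variables and each variable occurs in at most $B$ rules. A circuit is \emph{clean} in an assignment if all of its gates are sound.
\end{defn}

If $L\in\{0,1\}$, then the gate is sound precisely when $y=L$. If $L\notin\{0,1\}$, then both values of $y$ are sound. In particular, if a circuit is clean and its inputs vanish, then so do all of its gates. When combining circuits, we may substitute existing variables, or the constant $0$, for the inputs of a new circuit.

Our basic component is the following \emph{gadget} $T_\sigma(x,y)$, where $\sigma\in\{+1,-1\}$. It has inputs $x,y$ and three gates,
\[
u_0\leftarrow y+\sigma x,\qquad u_1\leftarrow\rho/2,\qquad u_2\leftarrow\rho-u_1,\qquad\text{where }\rho=x+\sigma(y-u_0).
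\]
Its \emph{residual} is the form $\rho-u_1-u_2$, which is a signed sum of five variables. We say $T_{+1}$ is \emph{triggered} if $(x,y)=(1,1)$, and $T_{-1}$ is \emph{triggered} if $(x,y)=(1,0)$.

\begin{lem}\label{lem:gadget}
If the gadget is triggered, then $\rho\ne0$. If the gadget is clean, then its residual vanishes, and $(u_1,u_2)\ne(0,0)$ if and only if it is triggered. If $T_{+1}$ is clean, then $(u_0,u_1,u_2)$ has the same weight as $(x,y)$.
\end{lem}

\begin{proof}
If the gadget is triggered, then $\rho$ is $2-u_0$ or $1+u_0$, according as $\sigma=+1$ or $\sigma=-1$, and so $\rho\in\{1,2\}$. If it is not triggered, then $y+\sigma x\in\{0,1\}$, and soundness of $u_0$ gives $\rho=0$. In a clean gadget, $\rho=0$ forces $u_1=u_2=0$, while $\rho=2$ forces $u_1=u_2=1$, and $\rho=1$ forces $u_2=1-u_1$. All the assertions follow.
\end{proof}

Gadgets allow us to test any condition on a bounded number of variables. Crucially, the residuals vanish in every clean assignment, whatever the inputs are, and the condition cannot be concealed without making some residual nonzero.

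\begin{lem}\label{lem:detector}
Let $\phi\colon\{0,1\}^a\to\{0,1\}$ satisfy $\phi(0)=0$. There is a circuit with input $x=(x_1,\dots,x_a)$, consisting of $O_a(1)$ gadgets and having some distinguished gates called \emph{flags}, with the following properties.
\begin{enumerate}[(a)]
\item If the circuit is clean, then all residuals vanish, and some flag equals $1$ if and only if $\phi(x)=1$.
\item In any assignment in which all flags and residuals vanish, we have $\phi(x)=0$. If in addition $x=0$, then all gates vanish.
\end{enumerate}
\end{lem}

We call this circuit a \emph{detector} for $\phi$.

\begin{proof}
Given a variable $z$ and a pattern $\alpha\in\{0,1\}^a$, we define the \emph{$(z,\alpha)$-filter} as follows. Set $F_0=\{z\}$. For $i=1,\dots,a$, add the gadget $T_{2\alpha_i-1}(z',x_i)$ for each $z'\in F_{i-1}$, and let $F_i$ consist of the gates $u_1,u_2$ of these gadgets. The flags of the filter are the members of $F_a$.

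By Lemma~\ref{lem:gadget}, a clean filter has a nonzero flag if and only if $z=1$ and $x=\alpha$. The `if' direction only requires the residuals to vanish, since a triggered gadget with zero residual has $u_1+u_2=\rho\ne0$. Next, suppose that $\alpha=x=0$ and that the flags and residuals of the filter vanish. Each gadget then satisfies $z'+u_0=u_1+u_2$, so $u_1=u_2=0$ implies $z'=u_0=0$. Working backwards from $F_a$, we find that $z$ and all gates of the filter vanish.

Now, for each $\alpha$ with $\phi(\alpha)=1$, choose $i$ with $\alpha_i=1$ and take the $(x_i,\alpha)$-filter. Then add the $(z,0)$-filter for every gate $z$ introduced so far. The flags of the detector are the flags of all these filters. In a clean assignment the filters of the second kind have no nonzero flags, because $x=0$ implies $z=0$. Both (a) and (b) now follow from the previous paragraph.
\end{proof}

\section{Amplifying a sparse signal}\label{sec:amplify}

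We call an exponent $\gamma$ \emph{admissible} if $\gamma=42$, or if $\gamma>0$ and $\F$ has characteristic $0$. This exponent only affects the size of our circuits, and hence the range of $n$ in our theorems. The aim of this section is to prove the following.

\begin{prop}\label{prop:amplifier}
For each admissible $\gamma$ there is a constant $B_0=B_0(\gamma)$ such that, for all integers $N,K\ge1$, there is a circuit with $N$ inputs, degree at most $B_0$, size at most $B_0(N+K)K^\gamma$, and at most $B_0K$ output gates, with the following property. If the input has weight $t$, where $1\le t\le K$, and there are at most $t/B_0$ faults, then at least $K$ outputs equal $1$.
\end{prop}

\subsection{Concentrating the signal}

We first move a sparse input into a short vector while approximately preserving its weight. The local step is carried out by the following circuits, which we call \emph{cells}.

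\begin{lem}\label{lem:cell}
Let $a\ge0$ and $d\ge1$ be integers, and set $\Gamma=2^a$. There is a circuit of size $O_{a,d}(1)$ with $d$ inputs, at most $2^a$ \emph{kept} outputs and $\Gamma d$ \emph{overflow} outputs, such that the following holds whenever it is clean. The outputs have the same total weight as the input, and if this weight is at most $a$, then the overflow is zero. In characteristic $0$ we may take $\Gamma=1$ instead.
\end{lem}

\begin{proof}
We use induction on $a$ to build a cell with $2^a-1$ kept outputs. For $a=0$, declare the inputs to be the overflow. For $a\ge1$, set $u_0^{(0)}=0$, and for $i\in[d]$ let $u_0^{(i)},u_1^{(i)},u_2^{(i)}$ be the gates of $T_{+1}(x_i,u_0^{(i-1)})$. Keep $u_0^{(d)}$, and apply the cell for $a-1$ to each of the vectors $(u_1^{(i)})_{i\in[d]}$ and $(u_2^{(i)})_{i\in[d]}$. Weight is preserved by Lemma~\ref{lem:gadget}. The $i$th gadget can only be triggered if $x_i=1$ and some earlier input is also $1$. Hence, if $|x|\le a$, both vectors have weight at most $a-1$, and there is no overflow.

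In characteristic $0$, given a form $L$ and an integer $b \ge 0$, consider the gates
\[ y_i\leftarrow\frac{L-y_1-\dots-y_{i-1}}{b-i+1},\qquad i\in[b]. \]
If they are sound and $L\in\{0,\dots,b\}$, then induction gives $L-y_1-\dots-y_i\in\{0,\dots,b-i\}$, and so $|y|=L$. For the kept outputs, use this with $L=\sum_i x_i$ and $b=a$. For the overflow, use it with $b=d$ and with $L$ equal to $\sum_i x_i$ minus the sum of the kept outputs. In a clean assignment the latter form is $0$ if $|x|\le a$, and lies in $\{0,\dots,d\}$ in any case.
\end{proof}

We will connect the cells using a graph with no small dense subgraphs.

\begin{lem}\label{lem:sparse}
For all $d,m\ge1$ there is a $d$-regular bipartite multigraph with parts of size $m$ in which $e(X,Y)\le3u$ for all sets $X,Y$ in opposite parts with $|X|,|Y|\le u\le m/(20d^3)$.
\end{lem}

\begin{proof}
It suffices to treat $|X|=|Y|=u\ge1$. In a union of $d$ independent random perfect matchings, the probability that some such pair spans at least $3u$ edges is at most
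\[ \binom mu^2\binom{du}{3u}\Big(\frac um\Big)^{3u}\le\Big(\frac{6d^3u}{m}\Big)^u\le0.3^u, \]
and these bounds sum to less than $1$.
\end{proof}

\begin{lem}\label{lem:concentrator}
For each admissible $\gamma$ there is an integer $c=c(\gamma)\ge8$ such that, for every $N\ge1$ and every real $K>0$, there is a circuit with $N$ inputs, at most $cK$ outputs, degree at most $c$ and size at most $cNK^\gamma$, with the following property. If the input has weight $t$, the output has weight $t'$, and there are $\beta$ faults, then $t'\le t+c\beta$. If moreover $t\le K$, then $t'\ge t-c\beta$.
\end{lem}

We call this circuit a \emph{concentrator of capacity $K$}. Its outputs are allowed to be input variables.

\begin{proof}
Choose $a\ge40$ such that the factor $\Gamma$ from Lemma~\ref{lem:cell} satisfies $8\Gamma^2\le(a/10)^\gamma$. When $\gamma=42$ we can take $a=40$, and in characteristic $0$ any large $a$ will do. Set $\theta=10/a\le\frac14$ and $d=2^{a+4}$. Let $g$ bound the total number of variables in the cells with $d$ and with $\Gamma d$ inputs, and let $c=\max\{ag,\,20d(\Gamma d)^3\}$.

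We build the concentrator out of cells, with size at most $8gNK^\gamma$. Each variable will be an input of at most one cell, so the degree is at most $2g$. If $K<1$, we take no gates and no outputs. Suppose that $K\ge1$ and, inductively, that we have concentrators of capacity $\theta K$. If $N\le cK$, we output the inputs. Otherwise we perform the following round, which replaces the $N$ variables by at most $N/2$, and repeat until at most $cK$ remain.

Let $m=\lceil N/d\rceil$, noting that $dm\le2N$, and take the $\Gamma d$-regular graph from Lemma~\ref{lem:sparse} with parts of size $m$. Place a cell with $d$ inputs at each left vertex, and distribute the $N$ variables among them, padding with zeros. Send the overflow of these cells along the edges to cells with $\Gamma d$ inputs at the right vertices. Feed the overflow of the right cells, which consists of at most $2\Gamma^2N$ variables, into a concentrator of capacity $\theta K$. We pass on the outputs of this concentrator and the kept outputs of the $2m$ cells, which number at most
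\[ c\theta K+2m\cdot2^a\le N/4+N/4. \]
The round uses at most $2gm+8g\cdot2\Gamma^2N(\theta K)^\gamma\le4gNK^\gamma$ gates, and summing over the rounds gives the claimed size.

A clean cell preserves weight, and any other cell changes it by at most $g$. Together with the induction hypothesis, this shows that the total weight at every stage is at most $t+c\beta$.

For the lower bound, suppose $t\le K$. We may assume $\beta<K/c$, so the total weight never exceeds $2K$. In a given round, call one of the $2m$ cells \emph{heavy} if it contains a fault or its input has weight more than $a$. Only heavy cells can have nonzero overflow. On each side, their number is at most
\[ \frac{2K}a+\beta\le\frac{3K}a\le\frac m{20(\Gamma d)^3}, \]
where we used $m>cK/d$. Hence at most $9K/a$ edges join two heavy cells, and the overflow of the right cells has weight at most $9K/a+g\beta\le\theta K$. By induction, the smaller concentrator therefore loses at most $c$ units of weight for each of its faults. Adding up the losses over all rounds gives $t'\ge t-c\beta$.
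\end{proof}

\subsection{The proof of Proposition~\ref{prop:amplifier}}

We use a theorem of Marcus, Spielman and Srivastava~\cite{MSS18}: for all $d\ge3$ and $m\ge1$, there is a $d$-regular bipartite multigraph with parts of size $m$ whose nontrivial eigenvalues are at most $2\sqrt{d-1}$ in absolute value. We call this a \emph{Ramanujan graph}. If $J$ is the $m\times m$ matrix with all entries $1/m$, then the biadjacency matrix is $d(J+R)$, where
\begin{equation}\label{eq:ramanujan}
JR=RJ=0\qquad\text{and}\qquad\|R\|\le2/\sqrt d.
\end{equation}
In particular, if $X$ and $Y$ lie in opposite parts and $e(X,Y)=0$, then $|X||Y|\le4m^2/d$.

Let $c$ be as in Lemma~\ref{lem:concentrator} and set $d=64c$, so that $H_{2d}\le c$. We start with a circuit of constant size, obtained from the fractional cover of Clifton and Huang~\cite{CH20}. Choose $i\in[2d]$ with probability $1/(iH_{2d})$, and then a uniformly random $i$-subset of $[2d]$. This subset meets a given set of size $\tau\ge1$ in exactly one element with probability
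\[ \frac1{H_{2d}}\sum_{i=1}^{2d}\frac{\tau\binom{2d-\tau}{i-1}}{i\binom{2d}i}=\frac1{H_{2d}}, \]
because the $i$th summand is the probability that a random ordering of $[2d]$ first meets the given set in position $i$. Clearing denominators and padding with zero forms, we obtain an integer $r\ge1$ and a list of $2^r$ linear forms in $2d$ variables, at least $2^r/(2c)$ of which equal $1$ at each nonzero point of $\{0,1\}^{2d}$. A \emph{booster} consists of $2^r$ gates with these rules.

Let $\ell$ be minimal with $2^\ell\ge4K$, and set $m_s=c2^s$. Let $z^{(\ell+1)}$ be the input vector. For $s=\ell,\ell-1,\dots,0$, apply a concentrator of capacity $2^s$ to $z^{(s+1)}$, and copy its outputs into a vector $z^{(s)}$ of $m_s$ new gates, any surplus gates having rule $0$.

We next define vectors $y^{(s)}$ of length $m_s$, beginning with $y^{(s)}=0$ for $0\le s<r$. For $s=0,1,\dots,\ell$, take a $d$-regular Ramanujan graph with both parts indexed by $[m_s]$. At each right vertex place a booster, whose inputs are $z^{(s)}_v$ and $y^{(s)}_v$ for its $d$ neighbours $v$, listed with multiplicity. The gates of these boosters form $y^{(s+r)}$. The outputs of our circuit are the gates of the vectors $y^{(s)}$ with $\ell<s\le\ell+r$. The degree is $O_\gamma(1)$ and there are $O_\gamma(K)$ outputs, while summing geometric series shows the size is $O_\gamma((N+K)K^\gamma)$.

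Suppose that $1\le t\le K$ and there are at most $t/(2c)$ faults. Choose $s_0\le\ell$ with $2t\le2^{s_0}<4t$. Every $z^{(s)}$ has weight at most $2t$, so the concentrators of capacity at least $2^{s_0}$ all operate within their capacity. Hence $|z^{(s_0)}|\ge t/2\ge2^{s_0}/8$.

Now suppose that $s_0\le s\le\ell$, and that $z^{(s)}$ or $y^{(s)}$ has weight at least $2^s/8=m_s/(8c)$. Then at most $32cm_s/d=m_s/2$ of the corresponding boosters have zero input, and at most $t\le m_s/4$ contain a fault. It follows that
\[ |y^{(s+r)}|\ge\frac{m_s}4\cdot\frac{2^r}{2c}=\frac{2^{s+r}}8. \]
Iterating from $s_0$, we reach an output vector of weight at least $2^{\ell+1}/8\ge K$. \qed

\section{Raising the alarm}\label{sec:paths}

The amplifier needs an input of weight $O(k)$ if it is to have $O(k)$ outputs. However, we may have to report around $k$ faults to it, and each report must survive $k$ further faults, so plain repetition would produce far too much weight. We will instead record each report along paths in a graph. A long path is expensive to erase, but it has only one starting point, and it is the starting points that we count.

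\subsection{Counting paths}

A \emph{layered graph} is a directed multigraph, without isolated vertices, whose vertices are partitioned into layers $V_0,\dots,V_h$ so that every edge goes from some $V_{i-1}$ to $V_i$. Given a set $A$ of edges, let $d^-(v)$ and $d^+(v)$ be the in- and out-degrees of $v$ in $A$, and call $v$ \emph{plain} if both equal $1$. We write $\partial A$ for the set of edges of $A$ whose tail is not plain, and $\width(A)$ for the largest number of edges of $A$ between two consecutive layers. Summing $d^+-d^-$ over $V_0\cup\dots\cup V_{i-1}$ counts the edges of $A$ entering $V_i$, and so
\begin{equation}\label{eq:width}
\width(A)\le\sum_v\max\{d^+(v)-d^-(v),0\}\le|\partial A|.
\end{equation}

We give each edge $e$ a \emph{register} $Y_e$, which is a vector of $w$ variables, and call $e$ \emph{active} if $Y_e\ne0$.

\begin{prop}\label{prop:alarm}
For each admissible $\gamma$ and each $w\ge1$ there is a constant $B=B(\gamma,w)$ with the following property. For every layered graph with $M\ge1$ edges and every integer $K\ge1$, there is a circuit whose inputs are the registers, with degree at most $B$, size at most $B(M+K)K^\gamma$, and at most $BK$ output gates, such that the following holds. If the set $A$ of active edges is nonempty, $|\partial A|\le K$, and there are at most $\width(A)/B$ faults, then at least $K$ outputs equal $1$.
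\end{prop}

We call this circuit an \emph{alarm of capacity $K$}.

\begin{proof}
Consider a vertex $v$ with outgoing edges $e_1,\dots,e_b$. Set $Z_0=0$, introduce vectors of $w$ gates with coordinatewise rules $Z_i\leftarrow Z_{i-1}+Y_{e_i}$ for $i\in[b]$, and let $Z^+=Z_b$. Define $Z^-$ in the same way from the incoming edges. We call these two sequences of gates the \emph{chains} at $v$. Note that if the gates of $Z_i$ are sound and one of $Z_{i-1},Y_{e_i}$ is zero, then $Z_i$ equals the other.

The \emph{events} at $v$ are the conditions
\[ Z_{i-1}\ne0\text{ and }Y_{e_i}\ne0\quad(\text{a \emph{clash} at $e_i$, for }i\in[b]),\qquad\text{and}\qquad Z^+\ne0\text{ and }Z^-=0. \]
For every event at every vertex, add a detector from Lemma~\ref{lem:detector}. Let $c_1=c_1(w)\ge1$ be an integer bounding the number of flags in such a detector. Feed all the flags into the circuit from Proposition~\ref{prop:amplifier}, with $5c_1K$ in place of $K$, and use its outputs as those of the alarm. The degree, size and number of outputs are as required for a suitable $B\ge\max\{12,6B_0\}$.

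Fix an assignment as in the statement, and let $\beta$ be the number of faults. Let $E_v$ be the number of events that occur at $v$, let $E=\sum_vE_v$, and let $\beta_v$ be the number of faults in the chains at $v$. We first show that
\begin{equation}\label{eq:local}
d^+(v)-d^-(v)\le3(E_v+\beta_v).
\end{equation}
Suppose $e_i$ is active and has no clash, and $e_{i'}$ is the next active outgoing edge. Then either $e_{i'}$ has a clash, or there is a fault among $Z_i,\dots,Z_{i'-1}$. Hence $d^+(v)\le1+2E_v+\beta_v$, which gives~\eqref{eq:local} if $E_v+\beta_v\ge1$. If instead $E_v=\beta_v=0$, then $d^+(v)\le1$, and $d^+(v)=1$ implies in turn that $Z^+\ne0$, that $Z^-\ne0$, and that $d^-(v)\ge1$. This proves~\eqref{eq:local}, and~\eqref{eq:width} now gives $\width(A)\le3(E+\beta)$.

In the other direction, we always have $E_v\le d^+(v)+1$. If $v$ is plain or $d^+(v)=0$, then no event occurs at $v$ unless $\beta_v\ge1$, so $E_v\le2\beta_v$. At any other vertex we have $E_v\le2d^+(v)$, and the active outgoing edges belong to $\partial A$. Thus $E\le2|\partial A|+2\beta$.

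Let $t$ be the number of flags equal to $1$. By Lemma~\ref{lem:detector}(a), $E-\beta\le t\le c_1(E+\beta)$. Therefore $\width(A)\le3t+6\beta$, and since $\beta\le\width(A)/12$, we get $t\ge\width(A)/6$. In particular, $t\ge1$ and $\beta\le6t/B\le t/B_0$. Moreover, $\beta\le K$ by~\eqref{eq:width}, so $t\le c_1(2K+3\beta)\le5c_1K$. Proposition~\ref{prop:amplifier} then shows that at least $K$ outputs equal $1$.
\end{proof}

\subsection{Choosing paths}

Given integers $h\ge100$ and $K\ge1$, let $G(h,K)$ be the layered graph with $h+1$ layers of $Kh^3$ vertices each, in which consecutive layers are joined by copies of one $h^6$-regular Ramanujan graph. It has $Kh^{10}$ edges. By a \emph{path} we will mean a directed path from $V_0$ to $V_h$. The next lemma allows this small graph to serve a much larger number of possible reports.

\begin{lem}\label{lem:paths}
Let $n\ge3$ and $D\ge1$ be integers with $h^D\ge n^{20}$. We can assign $D$ paths in $G(h,K)$ to each element of $[n]$ so that the following holds. If $I\subseteq[n]$ and $P=D|I|\le K$, then among the $P$ paths assigned to $I$ there are at most $P/5$ pairs $(\pi,v)$ for which the vertex $v$ lies both on $\pi$ and on another of these paths.
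\end{lem}

\begin{proof}
Choose all paths as independent random walks, with uniformly random starting vertices. We use the standard estimate for walks on expanders, which goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS87}. If $\Pi$ and $\Pi'$ are coordinate projections onto sets of at most $K$ vertices, then~\eqref{eq:ramanujan} gives, for all $i\ge1$,
\[ \|\Pi(J+R)^i\Pi'\|\le\|\Pi J\Pi'\|+\|R\|^i\le3h^{-3}. \]
Suppose we specify a set of at most $K$ vertices in each of $b\ge1$ layers. A walk visits all of these sets with probability $\langle \xi,\Pi_1(J+R)^{i_1}\Pi_2\cdots(J+R)^{i_{b-1}}\Pi_b\,\xi\rangle$, where $\xi$ is the constant unit vector and $i_1,\dots,i_{b-1}$ are the gaps between the layers. As $\|\Pi_1\xi\|\,\|\Pi_b\xi\|\le h^{-3}$, this is at most $(3h^{-3})^b$.

Fix a nonempty $I$ with $P\le K$, and expose its paths one at a time. Let $X$ count the pairs $(\pi,i)$ for which the vertex of $\pi$ in $V_i$ lies on an earlier path. The number of pairs in the statement is at most $2X$. Setting $b=\lceil P/10\rceil$, we have
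\[ \mathbb P(X\ge b)\le\binom{P(h+1)}b(3h^{-3})^b\le\Big(\frac{30\mathrm e(h+1)}{h^3}\Big)^b\le h^{-b}\le n^{-2|I|}. \]
The sum of these bounds over all $I$ is at most $\sum_{j\ge1}n^{-j}<1$.
\end{proof}

\section{Almost $k$-covers}\label{sec:covers}

We prove Theorems~\ref{thm:main} and~\ref{thm:grids} together. For Theorem~\ref{thm:main}, let $\F=\mathbb R$, $S=\{0,1\}$ and $\gamma=\varepsilon/2$, and choose $\eta>0$ with $\frac{1+\gamma}{1+\varepsilon}+10\eta<1$. For Theorem~\ref{thm:grids}, rescale so that $1\in S$, and let $\gamma=42$ and $\eta=1/100$. All implicit constants depend only on $|S|$, $\gamma$ and $\eta$. We may assume that $n$ is large in terms of these parameters, since otherwise $k$ copies of the planes $x_i=a$, for $i\in[n]$ and $a\in S\setminus\{0\}$, form a cover of size $O(k)$.

\subsection{Constructing the cover}

Let $W$ be the set of nonzero elements of $\F$ that are signed sums of five elements of $S$, and let $w=|W|\le(2|S|)^5$. We index the variables of each register by $W$. Let $B=B(\gamma,w)$ be given by Proposition~\ref{prop:alarm}, and let $c_0$ be the positive integer from Claim~\ref{claim:tests} below, which depends only on $B$. Set
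\[ h=\lceil n^\eta\rceil,\qquad D=\lceil20/\eta+2Bc_0\rceil,\qquad K=Dc_0k. \]
An integer $p\ge0$ is a \emph{level} if $Dh^p\le K$. Since $k\le n$, there are $O(1)$ levels. We now describe the $n$ variables and give each of them a rule.

\paragraph{The core} For each \emph{type} $\tau\in\{1,2\}$ and each level $p$, we form a \emph{unit}. It consists of a copy of $G(h,K)$, the registers of its edges, and an alarm of capacity $5K$ on these registers. For every gate $y\leftarrow L$ of every alarm, we add a detector for the condition $y+L=1$, which we call the \emph{monitor} of this gate. The register variables and the gates of the alarms and monitors make up the \emph{core}. It has $O(k^{1+\gamma}h^{10})=o(n)$ variables.

\paragraph{Tests of type 1} Each flag and each residual of each monitor is a \emph{linear test} of type 1. A linear test \emph{fails} at a point of $S^n$ if it is nonzero there. If $|S|>2$, each core variable $z$ also gives a \emph{range test} of type 1, which fails if $z\notin\{0,1\}$. There are $o(n)$ of these tests. In the unit of type 1 and level $p$, we assign $Dh^p$ paths to each of them using Lemma~\ref{lem:paths}.

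\paragraph{Probes and spares} For each path assigned to the range test of a variable $z$, and each edge of that path, we introduce a new gate $z'\leftarrow z$, called a \emph{probe} on that edge. There are no probes in the setting of Theorem~\ref{thm:main}. In the setting of Theorem~\ref{thm:grids}, each core variable has $O(Kh)$ probes, for a total of $O(k^{44}h^{11})=O(n^{0.99})$. We can therefore bring the number of variables up to exactly $n$ by adding \emph{spare} variables, each with rule $0$.

\paragraph{Tests of type 2} The tests of type 2 are all linear. They are the spare variables, and the forms $z-z'$ for each probe $z'\leftarrow z$. There are at most $n$ of them, and in the unit of type 2 and level $p$ we again assign $Dh^p$ paths to each using Lemma~\ref{lem:paths}.

\paragraph{Feedback} It remains to give rules to the register variables. Let $e$ be an edge of some unit. Each assigned path through $e$ contributes a \emph{term}. If the path belongs to a linear test, the term is that linear form. If it belongs to the range test of $z$, the term is $z-z'$, where $z'$ is the probe of this path on $e$. Let $L_e$ be the sum of these terms, and set
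\[ Y_{e,\nu}\leftarrow L_e/\nu\qquad\text{for }\nu\in W. \]
These rules create cyclic dependencies, so the whole system is not a circuit. It becomes one if we regard the register variables as inputs.

\paragraph{The hyperplanes} For each variable $y$, with rule $L$, we take the $|S|-1$ hyperplanes
\begin{equation}\label{eq:planes}
y+L=1\qquad\text{and}\qquad y=a\quad\text{for }a\in S\setminus\{0,1\},
\end{equation}
discarding any equation that has no solutions. In addition, we take $y=1$ for each output $y$ of each alarm. None of these hyperplanes contains the origin. Since there are $O(1)$ alarms, each with at most $5BK=O(k)$ outputs, we have used at most $(|S|-1)n+O(k)$ hyperplanes.

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:grids}}

Suppose that $x\in S^n$ lies on fewer than $k$ of our hyperplanes. We must show that $x=0$.

Call a variable \emph{bad} if $x$ lies on one of its hyperplanes~\eqref{eq:planes}, and \emph{good} otherwise. There are fewer than $k$ bad variables. A good variable takes a value in $\{0,1\}$, and it equals its rule whenever the rule takes a value in $\{0,1\}$. Let $\bar x\in\{0,1\}^n$ be obtained from $x$ by replacing every coordinate outside $\{0,1\}$ with $0$; for the cube, $\bar x=x$. Tests are evaluated at $x$, whereas faults and active edges are evaluated at $\bar x$. Let $j_\tau$ be the number of failing tests of type $\tau$.

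\begin{claim}\label{claim:tests}
There is a positive integer $c_0$, depending only on $B$, such that $j_1\le c_0k$ and the alarms contain at most $c_0j_1$ faults in total. Furthermore, if $j_1=0$, then $j_2<k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:tests}]
In this proof, implicit constants depend only on $B$. Each monitor has at most $B+1$ inputs, and each variable is an input of at most $B+1$ monitors. Hence each core variable occurs in $O(1)$ rules of alarm or monitor gates, and in $O(1)$ linear tests of type 1. Let $u$ be the number of core variables whose value at $x$ is not in $\{0,1\}$, so that $u<k$ and $u\le j_1$. All but $O(u)$ of these rules and tests take the same value at $x$ as at $\bar x$.

In particular, the alarms and monitors contain at most $k+O(u)=O(k)$ faults. If a monitor is clean and the gate it monitors is sound, then its flags and residuals vanish at $\bar x$ by Lemma~\ref{lem:detector}(a). Thus $O(k)$ linear tests of type 1 are nonzero at $\bar x$, and so $j_1=O(k)$.

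Conversely, by Lemma~\ref{lem:detector}(b), the monitor of every faulty alarm gate has a flag or residual that is nonzero at $\bar x$. There are at most $j_1+O(u)=O(j_1)$ of these.

Finally, if $j_1=0$ then $u=0$, and a test of type 2 can only fail if its probe or spare variable is bad.
\end{proof}

In a given unit, call an assigned path \emph{live} if its test fails.

\begin{claim}\label{claim:paths}
Suppose a unit has $P\le K$ live paths, and let $A$ be its set of active edges. Then $|\partial A|\le5K$. If also $P>K/h$, then $\width(A)\ge P/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:paths}]
Call an edge \emph{reliable} if its register variables and its probes are all good, noting that fewer than $k$ edges are unreliable. For a good probe $z'\leftarrow z$, we have $z-z'\ne0$ exactly when $z\notin\{0,1\}$. Hence, on a reliable edge $e$, the term of a path is nonzero exactly when the path is live, and it then lies in $W$. If $e$ is on no live path, then $L_e=0$, and $e$ is inactive. If $e$ is on exactly one live path, then $L_e=\nu$ for some $\nu\in W$, so $Y_{e,\nu}=1$ and $e$ is active.

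It follows that a reliable edge of $\partial A$ lies on a live path. Its tail must belong to $V_0$, or lie on a second live path, or meet an unreliable edge, as otherwise it would be plain. The first possibility accounts for at most $P$ edges, the second for at most $P/5$ by Lemma~\ref{lem:paths}, and the third for at most $2k$ more. Including the unreliable edges, we obtain $|\partial A|\le6P/5+3k\le5K$.

Now suppose $P>K/h$. By Lemma~\ref{lem:paths}, at least $4P/5$ live paths share no vertex with another live path. Between some two consecutive layers there are fewer than $k/h\le K/(10h)<P/10$ unreliable edges. Hence at least $4P/5-P/10\ge P/2$ edges between these layers are active.
\end{proof}

An output that equals $1$ at $\bar x$ also equals $1$ at $x$, and gives a hyperplane through $x$. Since $5K\ge k$, no alarm can satisfy the hypotheses of Proposition~\ref{prop:alarm} at $\bar x$. We now distinguish two cases.

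\paragraph{Case (1)} Some test fails.

Let $\tau$ be minimal with $j_\tau>0$, and write $j=j_\tau$. By Claim~\ref{claim:tests}, we have $j\le c_0k$, and the alarms contain at most $c_0j$ faults. As $Dj\le K$, there is a largest integer $p\ge0$ with $Dh^pj\le K$, and this is a level. The unit of type $\tau$ and level $p$ has $P=Dh^pj$ live paths, where $K/h<P\le K$. By Claim~\ref{claim:paths}, its active edges satisfy $|\partial A|\le5K$ and
\[ \width(A)\ge P/2\ge Dj/2\ge Bc_0j. \]
Its alarm thus satisfies the hypotheses of Proposition~\ref{prop:alarm}, which is a contradiction.

\paragraph{Case (2)} No test fails.

Now $x$ and $\bar x$ agree on the core, and by Claim~\ref{claim:tests} all alarms are clean. Claim~\ref{claim:paths}, with $P=0$, gives $|\partial A|\le5K$ in every unit. Since Proposition~\ref{prop:alarm} must not apply, no unit has an active edge. Thus the registers vanish, and so do the gates of the clean alarms. Every monitor then has vanishing inputs, flags and residuals, so its gates vanish by Lemma~\ref{lem:detector}(b). This shows that the core is zero. As no test of type 2 fails, the probes and spare variables are zero too, and hence $x=0$.

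\medskip

Every nonzero point of $S^n$ is therefore covered at least $k$ times, which proves both theorems. \qed

\subsection{Blocking sets}

To pass from a cover to a blocking set, we need to check that our hyperplanes are not repeated too often.

\begin{proof}[Proof of Corollary~\ref{cor:blocking}]
The lower bound is Bruen's. For the upper bound, carry out the construction with $S=\F_q$ and with $4k$ in place of $k$. Divide the hyperplanes into four classes: the planes $y=a$ with $a\ne1$, the planes $y=1$ for the outputs, the planes $y+L=1$ for non-register variables, and the planes $y+L=1$ for register variables.

We claim that no class contains a repetition. This is clear for the first two. For the third, regard the system as a circuit whose inputs are the registers; then $y$ is the last variable that occurs in $y+L$. For the fourth, let $y$ and $y'$ be distinct register variables. Give the registers values in $\{0,1\}$ with $y=1$ and $y'=0$, and then give each remaining gate a sound value in turn. All terms vanish at this point, so it lies on the plane of $y$ but not on that of $y'$.

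Deleting repetitions thus leaves an almost $k$-cover by distinct hyperplanes $\langle b,x\rangle=1$. Their vectors $b$ form a set of at most $(q-1)n+O_q(k)$ points, which meets every hyperplane avoiding the origin at least $k$ times. To deal with the hyperplanes through the origin, add a linear subspace with between $qk$ and $q^2k$ points.
\end{proof}

\section{Concluding remarks}
\label{sec:discussion}

We have shown that, in high dimensions and outside characteristic two, hyperplanes can match polynomials up to a constant factor in the excess. We end with three questions that our methods leave open.

\paragraph{The constant} We have not tried to optimise the constant in Theorem~\ref{thm:main}, and our proof gives a very large one. It would be interesting to know whether the polynomial bound~\eqref{eq:SW} is even asymptotically correct.

\begin{ques}
Is $\limsup_{n\to\infty}\,(f(n,k)-n)=(2+o(1))k$ as $k\to\infty$?
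\end{ques}

\paragraph{The transition} The feedback in our construction is essential. Suppose a cover of $\Qn$, with $n\ge k$, consists of planes $x_i+L_i(x_1,\dots,x_{i-1})=1$ for $i\in[n]$, together with $r$ others. Restricting it to the last $k$ coordinates and applying~\eqref{eq:LP} gives $r\ge(H_k-1)k$. Feedback removes this logarithmic factor once $n\ge k^{1+\varepsilon}$, while~\eqref{eq:LP} only forbids linear excess up to about $n=k\ln k$.

\begin{ques}
Is there a constant $C$ such that $f(n,k)\le n+Ck$ whenever $n\ge Ck\ln k$?
\end{ques}

\paragraph{Characteristic two} Over any field of characteristic two, we can turn a cover of $\{0,1\}^n$ into one over $\F_2$, by writing each plane as $\langle b,x\rangle=1$ and applying to its coefficients an $\F_2$-linear functional that sends $1$ to $1$. By the bound from~\cite{BBDM23}, the excess of the cube for fixed $k\ge3$ is therefore bounded in $n$ if and only if the characteristic is not two. This argument does not settle the problem for larger grids.

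\begin{ques}
Does Corollary~\ref{cor:blocking} hold when $q\ge4$ is a power of two?
\end{ques}

\end{document}
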